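\documentclass[letterpaper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cN}{\mathcal{N}}

\title{A Short Proof for Truthful Matching in an Ordinal World}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that agents must be paired up, that the value of a pair is its distance in a hidden metric, and that each agent reports only a ranking of her possible partners. Anshelevich and Sekar showed that a biased coin toss between the greedy matching and a uniformly random matching gives a truthful $1.7638$-approximation to the maximum-weight perfect matching. We prove this guarantee in about a page, for the same mechanism and every even number of agents. One pointwise inequality and one completed square replace the extremal lemmas and case analysis of the original proof. The resulting constant, $224/127$, is tight for the mechanism.
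\end{abstract}

\section{Introduction}

A mechanism that sees only rankings has two obvious ways to form a perfect matching. It can repeatedly pair agents who are each other's first choice, or it can ignore the rankings and pair the agents at random. When the hidden weights are metric, each method recovers half of the optimum~\cite{blind}. The main theorem of Anshelevich and Sekar~\cite[Theorem~3.1]{truthful} says that a lottery over the two does substantially better, because they cannot both be bad on the same instance. The mechanism takes one line to describe, but its analysis takes many pages. This paper gives a short one.

\paragraph{Model and Problem Statement}
Let $\cN$ be a set of $N$ agents, with $N$ even. The hidden weights $w(x,y)\ge 0$ are symmetric and satisfy the triangle inequality, with $w(x,x)=0$. Distinct agents may be at distance zero. Each agent submits a strict ranking of the others. A ranking of agent $x$ is \emph{induced} by $w$ if $w(x,y)\ge w(x,z)$ whenever it places $y$ above $z$. An agent's utility is the weight of her edge in the output, and $OPT$ is the maximum weight of a perfect matching. A mechanism is an $\alpha$-approximation if its output has expected weight at least $OPT/\alpha$ whenever the rankings are induced by $w$.

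\subsection*{Our Contributions}

We give a self-contained proof that the \emph{Greedy-Random Mix} of~\cite{truthful} is a $224/127$-approximation, where $224/127<1.7638$ (Theorem~\ref{thm:main}). Appendix~\ref{app:lower} shows that no smaller constant is correct.

We also prove the truthfulness half of the theorem, whose statement needs one qualification. The definition in~\cite{truthful} allows the other agents to submit arbitrary rankings, but the proof there assumes that every pair selected by the greedy algorithm consists of mutual first choices. We state this premise explicitly, and we need it only for the run in which the agent under consideration is honest. It cannot be dropped: without it the claim is false, however the mechanism is defined on the remaining inputs (Proposition~\ref{prop:cycle}).

\medskip
\noindent\textbf{Techniques:}
The original proof cuts the greedy matching into three pieces, with a boundary that depends on the instance. It then identifies the worst distribution of greedy edge weights through a series of weight-shifting lemmas, derives three bounds on the random matching for different ranges of two parameters, and optimizes over two final cases.

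We cut the greedy matching once, into a heavy half and a light half, and bound the average distance from each light agent to the heavy half. The new step is to cap that agent's greedy weight at half the average optimal edge weight. After capping, a single inequality holds for all light agents, and its average is a quadratic in one variable. We never have to determine the worst distribution of weights.

\subsection{Related Work}

The model is due to Anshelevich and Sekar~\cite{blind}, who obtained a $1.6$-approximation without truthfulness. The closest work is~\cite{truthful}, whose proof is the only earlier proof of the theorem that we know of. We take three ideas from these papers: the split into heavy and light halves, the fact that the heavy half alone is worth $OPT/2$, and the averaging of the triangle inequality over a matching. Each is proved below. Our truthfulness argument adapts that of~\cite[Proposition~2.1]{truthful}. Anshelevich and Zhu~\cite{zhu} study the bipartite version of the problem.

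Greedy matching by locally heaviest edges goes back to Preis~\cite{preis}. Preferences derived from a common order on pairs are studied by Abraham et al.~\cite{abraham}, and the reducibility condition used below is a weak form of Alcalde's $\alpha$-reducibility~\cite{alcalde}. The conflict between truthfulness and matching mutual first choices on unrestricted rankings is known~\cite{takagi,root}. Proposition~\ref{prop:cycle} exhibits it in the present model, using the roommates example of Gale and Shapley~\cite{gs}.

\section{Preliminaries}

\subsection{Truthful Ordinal Mechanisms}

Write $P_i$ for the true ranking of agent $i$ and $s_{-i}$ for the reports of the others. A randomized mechanism is \emph{universally truthful at} $(P_i,s_{-i})$ if, for every outcome of its random choices, no other report gives $i$ more utility than $P_i$ does.

Call a profile of rankings \emph{reducible} if the agents can be split into pairs $e_1,\dots,e_{N/2}$ such that, for each $j$, the members of $e_j$ rank each other first among the agents outside $e_1,\dots,e_{j-1}$. These are exactly the profiles on which repeatedly matching mutual first choices produces a perfect matching. Every profile induced by weights, with any ties broken by a common order on the edges, is reducible: let $e_j$ be the heaviest remaining edge.

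\subsection{The Greedy and Random Algorithms}

\paragraph{Greedy}
An edge is \emph{undominated} if no edge between available agents that shares an endpoint with it is heavier. The greedy algorithm repeatedly selects an undominated edge and removes its endpoints. As in~\cite{blind}, such an edge can be found from the rankings. Every available agent points to her first choice among the other available agents, and a fixed rule selects an arc on a directed cycle. Mutual first choices form a cycle of length two.

If the rankings are induced by $w$, the weights never decrease around a cycle. They are therefore equal, and the selected edge is undominated. Let $GR$ be the resulting matching, and let $g(x)$ be the weight of the edge of $GR$ containing $x$. Whichever of two agents is matched first has the other available at that moment, so
\begin{equation}\label{eq:greedy}
w(x,y)\le\max\{g(x),g(y)\}\qquad\text{for all }x,y\in\cN.
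\end{equation}

\begin{proposition}\label{prop:truth}
If $(P_i,s_{-i})$ is reducible, then agent $i$ cannot gain under Greedy by changing her report.
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_{N/2}$ witness reducibility. We show that if the members of $e_1,\dots,e_r$ keep their reports, then Greedy selects these $r$ pairs, whatever anyone else reports.

It suffices to check that, after every step, each of these pairs has either been selected or has both members available. A step whose cycle avoids the $r$ pairs preserves this. Otherwise, let $e_j=\{x,y\}$ be the pair of least index that meets the cycle, with $x$ on the cycle. Then $y$ is available, and $x$ points to an agent outside $e_1,\dots,e_{j-1}$, so $x$ points to $y$. For the same reason $y$ points to $x$, and the step selects $e_j$.

Now let $i\in e_k$. Taking $r=N/2$ shows that honesty gives her the pair $e_k$, and hence her first choice outside $e_1,\dots,e_{k-1}$. Taking $r=k-1$ shows that no report gives her a partner inside those pairs.
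\end{proof}

\paragraph{Random}
The random algorithm ignores the reports and outputs a uniformly random perfect matching $RD$. By symmetry, each edge belongs to $RD$ with probability $1/(N-1)$.

\section{A Truthful Mechanism for Weighted Perfect Matching}

\noindent\textbf{Greedy-Random Mix}~\cite{truthful}: Output $GR$ with probability $\frac37$ and $RD$ with probability $\frac47$.

\begin{theorem}\label{thm:main}
Greedy-Random Mix is universally truthful at every reducible profile. For every even $N$, every metric $w$, and every profile induced by $w$, reducible or not,
\[
\tfrac37\,w(GR)+\tfrac47\,E[w(RD)]\ \ge\ \tfrac{127}{224}\,OPT .
\]
In particular, the mechanism is a $1.7638$-approximation.
\end{theorem}

Once the random choices are fixed, the mechanism is either Greedy or a constant, so truthfulness follows from Proposition~\ref{prop:truth}. The rest of this section proves the inequality.

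\subsection{Notation}

We may assume $OPT>0$. Scale the weights so that $OPT=N$; the edges of an optimal matching $M^*$ then have average weight $2$. For $z\in\cN$ and $S,S'\subseteq\cN$, define the averages
\[
\bar g(S)=\frac1{|S|}\sum_{y\in S}g(y),\qquad
d(z,S)=\frac1{|S|}\sum_{y\in S}w(z,y),\qquad
d(S',S)=\frac1{|S'|}\sum_{z\in S'}d(z,S).
\]
Then $w(GR)=\frac N2\,\bar g(\cN)$ and $E[w(RD)]=\frac{N^2}{2(N-1)}\,d(\cN,\cN)\ge\frac N2\,d(\cN,\cN)$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
3\,\bar g(\cN)+4\,d(\cN,\cN)\ \ge\ 8-\tfrac1{16}.
\end{equation}

We will use only the triangle inequality, property~\eqref{eq:greedy} of the perfect matching $GR$, and the average weight of the perfect matching $M^*$. These facts and the left side of~\eqref{eq:goal} are unchanged if we replace each agent by two copies at distance zero, and each edge of $GR$ and $M^*$ by two disjoint copies. So we may assume that $4$ divides $N$.

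Let $T$ be the set of endpoints of the $N/4$ heaviest edges of $GR$. Let $B=\cN\setminus T$, and put $m=\bar g(B)$.

\subsection{The Heavy Half}

From each edge of $M^*$, choose an endpoint with the larger value of $g$. By~\eqref{eq:greedy}, the average of $g$ over these $N/2$ agents is at least $2$. Since $T$ consists of $N/2$ agents with the largest values of $g$, we get $\bar g(T)\ge2$, and hence
\begin{equation}\label{eq:g}
\bar g(\cN)\ \ge\ 1+\tfrac m2 .
\end{equation}

Fix any agent $z$. Average the inequality $w(z,x)+w(z,y)\ge w(x,y)$ first over the greedy edges $(x,y)$ inside $T$, and then over the edges of $M^*$. Both matchings have average weight at least $2$, so
\begin{equation}\label{eq:tri}
d(z,T)\ge1\qquad\text{and}\qquad d(z,T)+d(z,B)=2\,d(z,\cN)\ge2 .
\end{equation}
Averaging the first bound over $z\in T$ and the second over $z\in B$ gives
\begin{equation}\label{eq:d}
4\,d(\cN,\cN)=d(T,T)+\bigl[d(B,T)+d(B,B)\bigr]+d(T,B)\ \ge\ 3+d(B,T).
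\end{equation}

\subsection{The Light Half}

It remains to bound the average distance between the halves. If $m$ is small, then the agents of $B$ are close together by~\eqref{eq:greedy}, so they must be far from $T$ by~\eqref{eq:tri}.

\begin{claim}\label{clm:key}
$d(B,T)\ge 2-\frac32m-\frac1{16}$.
\end{claim}

\begin{proof}
Let $h(z)=\min\{g(z),1\}$, and let $a\le m$ be the average of $h$ over $B$. We show that every $z\in B$ satisfies
\begin{equation}\label{eq:point}
d(z,T)\ \ge\ 2-m-(1-a)\,h(z).
\end{equation}
If $g(z)\ge1$, the right side equals $1-(m-a)\le1$, and the first bound in~\eqref{eq:tri} applies. If $g(z)<1$, then $h(z)=g(z)$. Since $\min\{g(y),g(z)\}\ge h(y)h(z)$, property~\eqref{eq:greedy} gives
\[
w(z,y)\ \le\ g(y)+g(z)-\min\{g(y),g(z)\}\ \le\ g(y)+\bigl(1-h(y)\bigr)h(z).
\]
Averaging over $y\in B$ yields $d(z,B)\le m+(1-a)h(z)$, and the second bound in~\eqref{eq:tri} gives~\eqref{eq:point}.

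Now average~\eqref{eq:point} over $z\in B$ to obtain $d(B,T)\ge2-m-a(1-a)$. The claim follows because
\[
a(1-a)=\tfrac a2+\tfrac1{16}-\bigl(a-\tfrac14\bigr)^2\ \le\ \tfrac m2+\tfrac1{16}.\qedhere
\]
\end{proof}

\subsection{The Final Bound}

By~\eqref{eq:g}, \eqref{eq:d} and Claim~\ref{clm:key},
\[
3\,\bar g(\cN)+4\,d(\cN,\cN)\ \ge\ \bigl(3+\tfrac32m\bigr)+3+\bigl(2-\tfrac32m-\tfrac1{16}\bigr)=8-\tfrac1{16}.
\]
This is~\eqref{eq:goal}, and Theorem~\ref{thm:main} is proved.\qed

\section{Conclusion}

The tradeoff between the greedy and random matchings comes down to inequality~\eqref{eq:point}: whatever the greedy matching fails to collect in its light half is partly recovered as distance between the two halves. The analysis is tight, and Proposition~\ref{prop:tight} also shows that no other bias of the coin achieves a factor of $1.7637$. A truthful mechanism that approaches the factor $1.6$ of~\cite{blind} would have to do more than choose between these two matchings with fixed probabilities.

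\appendix

\section{Lower Bounds}\label{app:lower}

The following examples show the limits of Theorem~\ref{thm:main}. They are not used in its proof.

\subsubsection*{The Approximation Factor}

\begin{proposition}\label{prop:tight}
The factor $224/127$ is tight for Greedy-Random Mix. No fixed lottery over $GR$ and $RD$ achieves a factor below $4/(4-\sqrt3)>1.7637$.
\end{proposition}

\begin{proof}
Fix a rational $\beta\in(0,\frac12)$. Partition the agents into four sets of even size, with $|A_1|=|C|=(\frac12-\beta)N$ and $|A_2|=|Z|=\beta N$. Choose a perfect matching $F$ on $A_1\cup A_2$ and a perfect matching $F'$ between $A_1$ and $C$. Give weight $2$ to the edges of $F$ and $F'$ and to all edges between $A_2$ and $Z$. Give weight $0$ to the edges inside $Z$, and weight $1$ to all other edges. The agents of $Z$ are copies of a single point, and all other distances lie in $\{1,2\}$, so the triangle inequality holds. Also $OPT=N$, as we can use $F'$ and match $A_2$ with $Z$.

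Break ties by a common order that favors $F$ and then the edges inside $C$. Greedy outputs $F$, a matching of $C$, and a matching of $Z$. The total weight of all edges is $\frac12(1+\beta^2)N^2+O(N)$. Hence
\[
w(GR)=\Bigl(\frac34-\frac\beta2\Bigr)N,\qquad E[w(RD)]=\frac{1+\beta^2}{2}\,N+O(1).
\]
For $\beta=\frac38$, the ratio of the mechanism's expected weight to $OPT$ tends to $\frac37\cdot\frac9{16}+\frac47\cdot\frac{73}{128}=\frac{127}{224}$. As $\beta\to(\sqrt3-1)/2$, both coefficients of $N$ tend to $1-\sqrt3/4$.
\end{proof}

\subsubsection*{Irreducible Profiles}

\begin{proposition}\label{prop:cycle}
Let $N=4$. A mechanism that agrees with Greedy-Random Mix on all reducible profiles cannot be truthful at every profile, even in expectation.
\end{proposition}

\begin{proof}
Give weight $2$ to the edges among agents $1,2,3$ and weight $1$ to the edges at agent $4$. These weights induce the rankings
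\[
1:\ 2\succ3\succ4,\qquad 2:\ 3\succ1\succ4,\qquad 3:\ 1\succ2\succ4,\qquad 4:\ 1\succ2\succ3 .
\]
In any matching, the utilities of agents $1,2,3$ sum to at most $5$. So one of them has expected utility at most $\frac53$. If she swaps her first two choices, then she and her new first choice rank each other first, and the profile becomes reducible. Her expected utility rises to $\frac37\cdot2+\frac47\cdot\frac53=\frac{38}{21}>\frac53$.
\end{proof}

\end{document}
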